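\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cupm}{\mathsf{cup}}
\newcommand{\capm}{\mathsf{cap}}

\begin{document}

\title{A Lefschetz decomposition over $\mathbb Z$ for every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

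\begin{abstract}
Faulkner Valiente and Miller Eismeier identified the subquotients of the Lefschetz filtration of $\Lambda^*(\Z^{2g})$ for a unimodular symplectic form. We identify them for an arbitrary integral symplectic form $\omega$, and decide exactly when they are isomorphic to primitive lattices.

We then compute the cokernel of wedge product with $\omega^j/j!$ for every $\omega$, every $j$ and every degree. It has one cyclic summand for each monomial, whose order is read off from a walk on the integers. This determines the failure of the integral hard Lefschetz theorem on every polarized complex abelian variety, and the integral cohomology groups of every principal circle bundle over a torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of complex dimension $g$, with K\"ahler class $\omega$. By the hard Lefschetz theorem, $\omega^j$ maps $H^{g-j}(X;\mathbb R)$ isomorphically onto $H^{g+j}(X;\mathbb R)$, and so the real cohomology is a direct sum of shifted primitive subspaces. When $\omega$ is integral, one may ask how much of this survives over $\Z$.

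If $X$ is a complex torus, the question is one of linear algebra. The cohomology ring is $\Lambda^*=\Lambda^*(\Z^{2g})$, and in a suitable basis
\begin{equation}\label{eq:omega}
\omega=d_1\,e^1\wedge e^2+\cdots+d_g\,e^{2g-1}\wedge e^{2g},\qquad d_1\mid d_2\mid\cdots\mid d_g .
\end{equation}
The sequence of positive integers $(d_1,\dots,d_g)$ is the \emph{type} of the polarization. Every nondegenerate integral $2$-form can be written this way. The group $\Sp(\omega)\subset \mathrm{GL}_{2g}(\Z)$ of automorphisms fixing $\omega$ preserves the \emph{Lefschetz filtration}
\[F_r\Lambda^m=\{\alpha\in\Lambda^m\mid \omega^{g-m+r+1}\wedge\alpha=0\},\]
which we take to be zero when the exponent is negative. For $k\le g$, the \emph{primitive lattice} is $P^k=F_0\Lambda^k$.

The main theorem of Faulkner Valiente and Miller Eismeier \cite[Theorem 1.1]{FVME} concerns the principal type $(1,\dots,1)$. It states that the subquotient $\gr_r\Lambda^{k+2r}=F_r\Lambda^{k+2r}/F_{r-1}\Lambda^{k+2r}$ is equivariantly isomorphic to $P^k$. A quantum version appears in work of Bodish and Tubbenhauer \cite[Proposition 4F.7]{BT}. Both rest on the fact that the Lefschetz $\mathfrak{sl}_2$-action is integral. For other types, the operator $\iota$ dual to $\wedge\omega$ has denominators. (The integral $\mathfrak{sl}_2$-action on Chow rings in \cite{HHLMMM} likewise inverts the degree of the polarization.)

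Our first result removes the hypothesis on the type. In Definition \ref{def:diagram} we write down a basis $\beta_\pi$ of $P^k$, indexed by arc diagrams $\pi$ on $\{1,\dots,g\}$ with $g-k$ free points. Let $\delta_r(\pi)$ be the product of the $d_i$ over the $r$ largest free points of $\pi$.

\begin{theorem}\label{thm:filtration}
Let $\omega$ have any type, and let $0\le k\le g$ and $0\le r\le g-k$. Then $\iota^r/r!$ induces an isomorphism of $\Sp(\omega)$-modules
\[\gr_r\Lambda^{k+2r}\;\cong\;P^k_r:=\bigoplus_\pi \Z\,\frac{\beta_\pi}{\delta_r(\pi)}\;\subset\;P^k\otimes\Q .\]
This module is isomorphic to $P^k$ if and only if $k=0$, or $r=0$, or $d_{g-k-r+1}=d_g$.
\end{theorem}

As a consequence, the cokernel of the hard Lefschetz map has an invariant filtration with explicit subquotients (Corollary \ref{cor:graded}). For the principal type this filtration splits over $\Z$, and so determines the cokernel as a group \cite[Theorem 1.2]{FVME}. That group can also be obtained from Wilson's diagonal form for inclusion matrices \cite{Wilson}. The authors of \cite{FVME} ask for the cokernel on other K\"ahler manifolds with integral K\"ahler class.

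The splitting fails already for type $(1,1,2)$. Most of this paper is devoted to solving the resulting extension problem. The answer is expressed in terms of walks.

\begin{definition}\label{def:cost}
Fix $j\ge1$ and a subset $I\subset\{1,\dots,2g\}$. The \textbf{walk} of $I$ starts at height $j$ and reads the pairs $\{2i-1,2i\}$ in order. It steps down by $1$ if $I$ contains both elements, steps up by $1$ if $I$ contains neither, and skips the pair otherwise. It stops on reaching height $0$. If it never reaches $0$, set $c_j(I)=0$.

Suppose it reaches $0$, and let $p$ be a prime. A \textbf{$p$-excursion} is a nontrivial segment of the walk which begins and ends at the same height $h$, and whose intermediate heights all have $p$-adic valuation less than $v_p(h)$. It is \emph{upward} or \emph{downward} according to its first step. Two $p$-excursions are nested or share no step. Assign \textbf{costs} as follows.
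\begin{enumerate}[label=(\alph*)]
\item A step taken from height $h$ at the $i$th pair costs $v_p(hd_i)$ if it goes down, and $-v_p(hd_i)$ if it goes up.
\item For a $p$-excursion, add the costs of the maximal $p$-excursions properly inside it and the costs of its remaining steps. If the total is $s$, its cost is $\max(s,0)$ when it is upward and $\min(s,0)$ when it is downward.
\end{enumerate}
Let $\lambda_p(I)$ be the sum of the costs of the maximal $p$-excursions and of the steps outside them, and set
\[c_j(I)=\frac1{j!}\prod_p p^{\lambda_p(I)} .\]
\end{definition}

\begin{theorem}\label{thm:coker}
Let $\omega$ have any type. The numbers $c_j(I)$ are integers, and for all $j\ge1$ and all $m$ there is an isomorphism of abelian groups
\[\coker\Big(\frac{\omega^j}{j!}:\Lambda^{m-2j}\to\Lambda^m\Big)\;\cong\;\bigoplus_{|I|=m}\Z/c_j(I).\]
\end{theorem}

The case $m=g+j$ answers the question of \cite{FVME} for all polarized complex abelian varieties. We make no claim about other K\"ahler manifolds. If $p>(g+j)/2$ there are no $p$-excursions, and a nonzero $c_j(I)$ has the same $p$-part as $\prod_{\text{down}}d_i\big/\prod_{\text{up}}d_i$. At smaller primes the answer need not be a monomial in the $d_i$; see Remark \ref{rmk:example}.

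Our last result concerns the central extension $N_\omega$ of $\Z^{2g}$ by $\Z$ classified by $\omega$. These groups are the lattices in the real Heisenberg group. For the principal type, their cohomology was computed by Lee and Packer \cite[Theorem 1.8]{LP} and revisited in \cite[Theorem 1.3]{FVME}.

\begin{theorem}\label{thm:Heisenberg}
For every type and every $m$,
\[H^m(N_\omega;\Z)\cong\Z^{b}\oplus\bigoplus_{|I|=m}\Z/c_1(I),\qquad b=\max\Big(0,\tbinom{2g}{m-1}-\tbinom{2g}{m+1}\Big).\]
\end{theorem}

A degenerate $2$-form is a nondegenerate form on a direct summand, and the complement only tensors everything with an exterior algebra. So these theorems also give the cokernels for all integral $2$-forms, and the cohomology groups of all principal circle bundles over tori.

Here is the idea of the proof of Theorem \ref{thm:coker}. We realize $\omega^j/j!$ as the map on coinvariants induced by an inclusion of Verma modules, tensored with copies of the standard representation of $\mathfrak{sl}_2$. The Casimir operators of the partial tensor products act triangularly on monomials. For this reason they preserve the integer lattice for every type, although $\iota$ does not. Over $\Z_p$ they cut the map into blocks, one for each class of walks under reflection of $p$-excursions. We identify each block with a pair of lattices in a tensor product of quadratic rings, and reduce that pair to $2\times2$ matrices.

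Several ingredients are borrowed. The decomposition \eqref{eq:pairfree} is from \cite{LP}. The basis used for Theorem \ref{thm:filtration} is a rescaling of the familiar arc basis, built from the bracketing of Greene and Kleitman \cite{GK}; compare \cite{FK}. Our projectors are analogues of Murphy's class idempotents \cite{Murphy}. Reflections at multiples of powers of $p$ play a similar role in the theory of $p$-Jones--Wenzl idempotents \cite{BLS,ORH}.

\subsection*{Conventions}
For an operator $T$ we write $T^{(r)}=T^r/r!$. We put $[n]=\{1,\dots,n\}$, $d_A=\prod_{i\in A}d_i$ and $\Z/0=\Z$. From Section \ref{sec:walks} onward we fix $j\ge1$ and a prime $p$, and write $v=v_p$, with $v(0)=\infty$.

\subsection*{Organization}
Section \ref{sec:Lef} contains the proof of Theorem \ref{thm:filtration}. Section \ref{sec:walks} treats the combinatorics of walks and solves a model problem about lattices. Section \ref{sec:Verma} collects what we need about Verma modules over $\Z_p$. Section \ref{sec:compute} reduces the cokernel to the model problem and proves Theorems \ref{thm:coker} and \ref{thm:Heisenberg}.

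\section{The Lefschetz filtration}\label{sec:Lef}

\subsection{Linear algebra preliminaries}
Put $x_i=e^{2i-1}\wedge e^{2i}$ and $u_i=d_ix_i$. Let $L$ be wedge product with $\omega=\sum u_i$. Let $\iota$ be contraction with the inverse form, normalized by $\iota(u_i)=1$. These operators on $\Lambda^*\otimes\Q$ commute with $\Sp(\omega)$, and $[\iota,L]=g-m$ in degree $m$. The rational Lefschetz decomposition shows that
\begin{equation}\label{eq:kernel}
F_r\Lambda^m=\Lambda^m\cap\ker\iota^{r+1}.
\end{equation}

Let $z$ run over the monomials containing at most one of $e^{2i-1},e^{2i}$ for each $i$, and let $J(z)$ be the set of $i$ for which $z$ contains neither. Then
\begin{equation}\label{eq:pairfree}
\Lambda^*=\bigoplus_z\; z\wedge\Z[x_i: i\in J(z)]/(x_i^2).
\end{equation}
After renumbering $J(z)$ in increasing order, each summand takes the following form. For a chain $d_1\mid\cdots\mid d_n$, write $u_A=\prod_{i\in A}u_i$ and
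\[R_n=\Z[u_1,\dots,u_n]/(u_i^2),\qquad R_n^d=\bigoplus_{A\subset[n]}\Z\,\frac{u_A}{d_A}\subset R_n\otimes\Q .\]
The summand is $R^d_n$, with $L=\sum u_i$ and $\iota u_A=\sum_{i\in A}u_{A\setminus i}$. Thus the operators do not depend on the type, and only the lattice does.

For subsets of equal size, write $A\le B$ if $|A\cap[i]|\ge|B\cap[i]|$ for all $i$. Equivalently, the $l$th element of $A$ is at most the $l$th element of $B$ for all $l$. This implies $d_A\mid d_B$. Call an operator \emph{triangular} if it sends each $u_A$ into the span of the $u_B$ with $B\ge A$.

\begin{lemma}\label{lem:triangular}
Let $E$ be a triangular operator preserving $R_n$.
\begin{enumerate}[label=(\alph*)]
\item $E$ preserves $R_n^d$. If its diagonal entries are all $1$, it is an automorphism of $R_n^d$.
\item Suppose $E^2=E$, and let $A$ run over the subsets whose diagonal entry is $1$. Then the $Eu_A$ form a basis of $ER_n$, and the $Eu_A/d_A$ form a basis of $ER_n^d$.
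\end{enumerate}
The same holds with coefficients in $\Z_p$.
\end{lemma}

\begin{proof}
Passing to the basis $u_A/d_A$ multiplies the nonzero matrix entries by the integers $d_B/d_A$. This gives (a). For (b), apply (a) to the operator sending $u_A$ to $Eu_A$ if its diagonal entry is $1$, and to $(1-E)u_A$ otherwise. We obtain bases of $R_n$ and $R_n^d$ whose members each lie in the image or the kernel of $E$.
\end{proof}

\subsection{The subquotients}

\begin{definition}\label{def:diagram}
A \textbf{diagram} $\pi$ of degree $k$ is a partition of $[g]$ into \emph{marked points}, \emph{arcs} $\{a<b\}$, and $g-k$ \emph{free points}, such that no two arcs cross and no free point lies between the ends of an arc. Each marked point $i$ comes with a choice of $e^{2i-1}$ or $e^{2i}$. If $z$ is the ordered product of these choices, put
\[\beta_\pi=z\wedge\prod_{\text{arcs }\{a<b\}}\Big(x_a-\frac{d_b}{d_a}x_b\Big)\in\Lambda^k .\]
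For $0\le r\le g-k$, let $\beta_{\pi,r}$ be the product of $\beta_\pi$ with the $x_i$ at the $r$ largest free points.
\end{definition}

\begin{prop}\label{prop:basis}
The $\beta_{\pi,s}$ form a basis of $\Lambda^*$, and those with $s\le r$ form a basis of $F_r\Lambda^*$. Moreover $\iota^{(r)}\beta_{\pi,r}=\beta_\pi/\delta_r(\pi)$.
\end{prop}

\begin{proof}
Fix $z$. Given $A\subset J(z)$, write an opening bracket at each point of $A$ and a closing bracket at each other point of $J(z)$. Matched brackets form noncrossing arcs which cover no unmatched bracket. The unmatched brackets consist of some closing ones followed by some number $s$ of opening ones. This is a bijection between subsets $A$ and pairs $(\pi,s)$ with the given $z$. Since $x_a-(d_b/d_a)x_b=(u_a-u_b)/d_a$, we have
\[\beta_{\pi,s}=z\wedge\frac1{d_A}\big(u_A+\text{an integer combination of }u_B\text{ with }B>A\big).\]
By Lemma \ref{lem:triangular}(a), these elements form a basis.

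In the two variables $u_a,u_b$, both $L$ and $\iota$ kill $u_a-u_b$. So they act on $\beta_{\pi,s}$ through the free variables only. Hence $\iota^{(s)}\beta_{\pi,s}=\beta_\pi/\delta_s(\pi)$ and $\iota^{s+1}\beta_{\pi,s}=0$. The $\beta_\pi$ are linearly independent, so a combination of basis elements is not killed by $\iota^s$ if $s$ is the largest index occurring in it. Now apply \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
The isomorphism follows from Proposition \ref{prop:basis} and the equivariance of $\iota$.

The group $\Sp(\omega)$ contains a positive power of each rational symplectic transvection, so it is Zariski dense in the symplectic group. It therefore acts irreducibly on $P^k\otimes\mathbb C$, and any isomorphism $P^k\to P^k_r$ is a scalar. So one exists exactly when $\delta_r(\pi)$ is independent of $\pi$.

This is clear if $k=0$ or $r=0$. It also holds if $d_{g-k-r+1}=d_g$, since the $r$ largest free points are at least $g-k-r+1$. Conversely, suppose that $k,r\ge1$ and that $\delta_r$ is constant. Compare the arcless diagrams whose marked points are the first $k$ points and the last $k$ points. We get $\prod_{i=g-r+1}^g d_i/d_{i-k}=1$, so $d_{i-k}=d_i$ for each such $i$. This forces $d_{g-k-r+1}=d_g$.
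\end{proof}

\subsection{The induced filtration on the cokernel}

\begin{cor}\label{cor:graded}
For $r+j\le g-k$, the map $P^k_r\to P^k_{r+j}$ induced by $L^{(j)}$ is multiplication by $\binom{g-k-r}{j}$. The cokernel of $L^{(j)}:\Lambda^{g-j}\to\Lambda^{g+j}$ has an $\Sp(\omega)$-invariant filtration with subquotients
\[P^{k}_{r+j}\Big/\tbinom{r+j}{j}P^{k}_r,\qquad k=g-j-2r,\quad 0\le r\le (g-j)/2.\]
\end{cor}

\begin{proof}
The element $L^{(j)}\beta_{\pi,r}$ is $\beta_\pi/\delta_r(\pi)$ times a sum of $\binom{g-k-r}{j}$ monomials of degree $r+j$ in the free $u_i$. The operator $\iota^{(r+j)}$ sends each of these monomials to $1$, which proves the first claim. For $k=g-j-2r$ these graded maps are injective, so the snake lemma gives the second.
\end{proof}

\begin{remark}
This filtration need not split over $\Z$. For type $(1,1,2)$ and $j=1$, its subquotients are $(\Z/2)^5$ and $\Z/2$, whereas the cokernel is $(\Z/2)^4\oplus\Z/4$. In Theorem \ref{thm:coker}, the last summand comes from the walk $1,2,1,0$, for which $c_1=2d_2d_3/d_1$.
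\end{remark}

\section{Walks and excursions}\label{sec:walks}

\subsection{Classes of walks}
A \emph{first-passage walk} is a sequence $\gamma=(h_0,\dots,h_\tau)$ with steps $\pm1$, such that $h_0=j$, $h_\tau=0$ and $h_i>0$ for $i<\tau$. Its $i$th step goes from $h_{i-1}$ to $h_i$ and carries the label $d_i$, where $d_1\mid\cdots\mid d_\tau$. Write $\lambda(\gamma)$ for its total cost, as in Definition \ref{def:cost}. From now on, \emph{excursion} means $p$-excursion, regarded as an interval of time $\xi=[a,b]$.

Suppose two distinct excursions share a step. Then an endpoint of one, say $\xi'$, is interior to the other, $\xi$. All heights on $\xi'$ then have smaller valuation than the height at the ends of $\xi$, so $\xi'$ lies in the interior of $\xi$. Thus the excursions form a forest under inclusion, and we may speak of parents and children. The \emph{own steps} of $\xi$ are those lying in no child. Put $\epsilon_\xi=1$ if $\xi$ is upward and $\epsilon_\xi=-1$ if it is downward, and
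\[\sigma_\xi=v(h_a)-\max_{a<i<b}v(h_i)\ge1,\qquad \eta_\xi=\epsilon_\xi\,\epsilon_{\text{parent}(\xi)} .\]
Here and below, the sign of a nonexistent excursion is $1$.

To \emph{flip} $\xi$ is to replace $h_i$ by $2h_a-h_i$ for $a<i<b$. This preserves every $v(h_i)$, and produces a first-passage walk with the same excursions. It changes $\eta_\xi$ and no other $\eta_{\xi'}$. A \emph{class} is an equivalence class of walks under flips. The signs $\eta_\xi$ identify a class $C$ with the cube $\{\pm1\}^{\{\text{excursions}\}}$.

Write $h\sim h'$ if $h=h'=0$, or if $v(h)=v(h')<\infty$ and $h'\equiv\pm h\pmod{p^{v(h)+1}}$.

\begin{lemma}\label{lem:classes}
Two first-passage walks of the same length lie in the same class if and only if $h_i\sim h_i'$ for all $i$.
\end{lemma}

\begin{proof}
Flips preserve each $h_i$ up to $\sim$. For the converse, we first note that $h+q\not\sim h-q$ when $h\ne0$ and $q=p^{v(h)}$. To see this, divide by $q$ and assume $p\nmid h$. If $p$ is odd, then $h+1\not\equiv\pm(h-1)\pmod p$. If $p=2$, exactly one of $h\pm1$ is divisible by $4$.

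Now suppose that $h_i\sim h'_i$ for all $i$, and that the walks first differ at time $a+1$. Put $q=p^{v(h_a)}$. Let $b>a$ be the first time with $q\mid h_b$; it is the same for both walks. Between $a$ and $b$ the walks lie on opposite sides of $h_a$. If neither $h_b$ nor $h_b'$ equals $h_a$, then they are $h_a+q$ and $h_a-q$ in some order, which is impossible. So $[a,b]$ is an excursion of one of the walks. After flipping it, the walks agree for longer, and we conclude by induction.
\end{proof}

Deleting an excursion from a walk creates no new excursions, because the deleted heights have valuation at most that of the base point which remains.

\begin{lemma}\label{lem:own}
The sum of $(h_{i-1}-h_i)\,v(h_{i-1})$ over the own steps of $\xi=[a,b]$ is $-\epsilon_\xi\sigma_\xi$.
\end{lemma}

\begin{proof}
Delete the children of $\xi$. This does not change $s=\max_{a<i<b}v(h_i)$, so we may assume $\xi$ has no children. The sum is $\sum_{t\ge1}n_t$, where $n_t$ is the number of down steps starting in $p^t\Z$ minus the number of up steps starting in $p^t\Z$.

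For $t>v(h_a)$ there are no such steps. For $s<t\le v(h_a)$ only the first step counts, so $n_t=-\epsilon_\xi$. For $t\le s$ there is an interior visit to $p^t\Z$. Successive visits then have different heights, since otherwise they would bound a smaller excursion. So they differ by $p^t$, in the direction of the step which leaves the earlier one. As $h_a=h_b$, we get $n_t=0$.
\end{proof}

Let $\epsilon_\xi\alpha_\xi$ be the sum of $(h_{i-1}-h_i)v(d_i)$ over the own steps of $\xi$. The number $\alpha_\xi$ is constant on the class. By Lemma \ref{lem:own}, the cost of $\xi$ is
\begin{equation}\label{eq:recursion}
\lambda_\xi=\epsilon_\xi\max\Big(0,\;\alpha_\xi-\sigma_\xi+\epsilon_\xi\sum_{\xi'\text{ child of }\xi}\lambda_{\xi'}\Big).
\end{equation}
By induction, reflecting $\xi$ changes the sign of $\lambda_\xi$.

\subsection{Two lattices of functions}
Fix a class $C$. Let $\cA$ be the $\Z_p$-algebra of functions on $C$ generated by
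\[\theta_\xi=p^{\sigma_\xi}\,\frac{1+\eta_\xi}{2}.\]
Thus $\cA=\bigotimes_\xi\Z_p[\theta_\xi]/(\theta_\xi^2-p^{\sigma_\xi}\theta_\xi)$, and $\cA\otimes\Q_p$ consists of all functions $C\to\Q_p$. The ring $\cA$ is local, and an element is a unit as soon as one of its values is a unit. The functional
\begin{equation}\label{eq:trace}
\operatorname{tr}(f)=\sum_{\gamma\in C}f(\gamma)\prod_\xi\frac{\eta_\xi(\gamma)}{p^{\sigma_\xi}}
\end{equation}
defines a perfect pairing $\operatorname{tr}(ff')$ on $\cA$. Indeed, on each tensor factor its Gram matrix is $\left(\begin{smallmatrix}0&1\\1&p^{\sigma_\xi}\end{smallmatrix}\right)$.

Order $C$ by comparing heights at every time. Let $\cA_{\ge\gamma}$ and $\cA_{\le\gamma}$ consist of the elements of $\cA$ supported on the walks $\ge\gamma$ and $\le\gamma$, respectively. Put
\[w(\gamma)=\sum_{\text{steps $i$ in some excursion}}(h_{i-1}-h_i)\,v(d_i),\qquad \lambda^{\mathrm{exc}}(\gamma)=\sum_{\xi\text{ maximal}}\lambda_\xi(\gamma).\]
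For the rest of this section we extend scalars to $\Z_p[\sqrt p\,]$, which has no effect on elementary divisors. Define the lattices
\[T=\sum_{\gamma\in C}p^{-w(\gamma)/2}\cA_{\ge\gamma},\qquad S=\sum_{\gamma\in C}p^{w(\gamma)/2}\cA_{\le\gamma}.\]

\begin{prop}\label{prop:model}
There is a basis $(t_\gamma)_{\gamma\in C}$ of $T$ such that $(p^{\lambda^{\mathrm{exc}}(\gamma)}t_\gamma)_{\gamma\in C}$ is a basis of $S$.
\end{prop}

\begin{proof}
For an excursion $\xi=[a,b]$, let $C_\xi$ be the ordered set of shapes $(h_i-h_a)_{a\le i\le b}$ which occur in $C$. All the definitions above make sense for $C_\xi$, with $\xi$ regarded as maximal, and for products of such sets. For a product, $w$ and $\lambda^{\mathrm{exc}}$ add. The lattices $\cA$, $\cA_{\ge\gamma}$ and $\cA_{\le\gamma}$ are the tensor products of those of the factors, and hence so are $T$ and $S$. The claim therefore passes to products, and it is trivial for the empty product. Since $C=\prod_{\xi\text{ maximal}}C_\xi$, it suffices to treat $C_\xi$.

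Let $C'$ be the product of the $C_{\xi'}$ over the children of $\xi$, and use primes for the objects attached to it. By induction the claim holds for $C'$. Write $(+,\gamma')$ for the upward shape whose children have shapes $\gamma'$, and $(-,\gamma')$ for its reflection. Every upward shape is greater than every downward shape. The upward shapes are ordered like $C'$, and the downward shapes in the opposite way. In particular, by induction, all of these ordered sets have least and greatest elements.

Drop the subscript $\xi$. We have $w(\pm,\gamma')=\pm(\alpha+w'(\gamma'))$. Moreover $\alpha+w'(\gamma')\ge0$, because the up steps of an upward excursion can be matched with later down steps, and $v(d_i)$ is nondecreasing. Now $\cA=\cA'\oplus\theta\cA'$, and $\theta$ vanishes exactly on the downward shapes. Therefore
\[\cA_{\ge(+,\gamma')}=\theta\cA'_{\ge\gamma'},\qquad \cA_{\ge(-,\gamma')}=\cA'_{\le\gamma'}\oplus\theta\cA' .\]
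The upward shapes contribute $p^{-\alpha/2}\theta T'$ to $T$. Taking $\gamma'$ least shows that this contains $\theta\cA'$, so it absorbs the terms $p^{(\alpha+w'(\gamma'))/2}\theta\cA'$ coming from downward shapes. This proves the first of the formulas
\[T=p^{-\alpha/2}\theta\,T'\oplus p^{\alpha/2}S',\qquad S=p^{-\alpha/2}(\theta-p^\sigma)\,T'\oplus p^{\alpha/2}S'.\]
The second follows by reflection, which exchanges $T$ and $S$, fixes $\cA'$, and sends $\theta$ to $p^\sigma-\theta$.

Use the basis $t_{\gamma'}$ of $T'$ given by induction, and let $\ell$ be the total cost of the children in $\gamma'$. The pair $(T,S)$ is a direct sum of pairs of rank two, one for each $\gamma'$. In such a pair, the two lattices have bases
\[f_1=p^{-\alpha/2}\theta\, t_{\gamma'},\quad f_2=p^{\alpha/2+\ell}\,t_{\gamma'}\qquad\text{and}\qquad f_1-p^{-(\alpha-\sigma+\ell)}f_2,\quad f_2 .\]
The transition matrix has determinant $1$, so its elementary divisors are $p^{\pm\max(0,\,\alpha-\sigma+\ell)}$. By \eqref{eq:recursion}, these exponents are the costs of $(\pm,\gamma')$.
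\end{proof}

\section{Background on Verma modules}\label{sec:Verma}

From now on $R_n$ and $R^d_n$ have coefficients in $\Z_p$. We write $K=\Q_p$, and use the subscript $K$ for extension of scalars.

\subsection{Verma modules and tensor products}
The \emph{weight} of a vector in an $\mathfrak{sl}_2$-module is its eigenvalue $\mu$ under $[\iota,L]$. So $L$ lowers weights by $2$. The Casimir operator is $\Omega=(\mu+1)^2+4L\iota$.

For $h\in\Z$, let $M(h)$ be the free $\Z_p$-module on $m_0,m_1,\dots$, with
\[Lm_t=(t+1)m_{t+1},\qquad \iota m_t=(h-t)m_{t-1},\qquad m_{-1}=0 .\]
Then $m_t=L^{(t)}m_0$ has weight $h-1-2t$, and $M(h)_K$ is the Verma module of highest weight $h-1$. On it, $\Omega=h^2$. The divided powers $L^{(a)}$ and $\iota^{(a)}$ preserve $M(h)$, since they act by binomial coefficients. As $\iota m_j=0$ in $M(j)$, there is a homomorphism
\[\psi:M(-j)\to M(j),\qquad m_0\mapsto m_j .\]

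Let $V=\Z_p[u]/(u^2)$ be the standard representation, so that $R_n=V^{\otimes n}$. The divided powers preserve $M(h)\otimes R_n$. Over $K$, this module has a finite filtration by the Verma modules $M(h+n-2c)_K$, $0\le c\le n$. So $\Omega$ satisfies a polynomial whose roots are the $(h+n-2c)^2$. Its \emph{spectral projectors}, onto sums of generalized eigenspaces, are polynomials in $\Omega$ over $K$.

There are homomorphisms $\cupm:\Z_p\to V\otimes V$ and $\capm:V\otimes V\to\Z_p$. The first sends $1$ to $u\otimes1-1\otimes u$. The second sends $u\otimes1$ to $1$, sends $1\otimes u$ to $-1$, and kills the other two monomials.

\begin{lemma}\label{lem:branch}
Let $h\ne0$. Then $M(h)_K\otimes V\cong M(h+1)_K\oplus M(h-1)_K$. If $E_+$ and $E_-$ are the two projectors, the summands have highest weight vectors
\[E_+(m_0\otimes1)=m_0\otimes1,\qquad E_-(m_0\otimes u)=\frac{(h-1)m_0\otimes u-m_1\otimes1}{h}.\]
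The endomorphism $(1\otimes\capm)(E_\pm\otimes1)(1\otimes\cupm)$ of $M(h)_K$ is multiplication by $(h\pm1)/h$.
\end{lemma}

\begin{proof}
The two displayed vectors are killed by $\iota$. They generate Verma modules with distinct Casimir eigenvalues, and these fill the tensor product by a count of weight spaces. The second vector equals $m_0\otimes u-L(m_0\otimes1)/h$, so it is the stated projection. Evaluating the composite for $E_-$ on $m_0$ gives $(h-1)/h$. The two composites add up to $\capm\circ\cupm=2$.
\end{proof}

\subsection{Integrality of projectors}
The next lemma is a form of the description of the blocks of $\mathrm{SL}_2$ in characteristic $p$; compare \cite[II.7]{Jantzen}. We give a direct proof.

\begin{lemma}\label{lem:linkage}
Let $W=M(h)\otimes R_n$ and $k\in\Z$. The spectral projector of $\Omega$ for the set $\{k'^2: k'\sim k\}$ preserves $W$. If $k\ne0$ and $q=p^{v(k)}$, then its image in $W$ is preserved by $(\Omega/q^2-1)/4$.
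\end{lemma}

\begin{proof}
Call an operator integral if it preserves the lattice under discussion. An integral polynomial in $\Omega$ whose eigenvalues are units has an integral inverse, since it satisfies a monic equation with unit constant term.

Let $W_{\ge s}$ be the intersection of $W$ with the sum of the generalized eigenspaces for the $k^2$ with $v(k)\ge s$. We show by induction that the spectral projector onto $W_{\ge s}$ is integral, and that $Z=\Omega/p^{2s}$ is integral on $W_{\ge s}$. This is clear for $s=0$.

Assume it for $s$. By the Chinese remainder theorem, $W_{\ge s}$ splits according to the residues modulo $p$ of the eigenvalues $(k/p^s)^2$ of $Z$. The summands are $W_{\ge s+1}$ and one summand for each $\sim$-class of valuation $s$.

Let $Q$ be a power of $p$. On the weight space $\mu$, the definition of $\Omega$ gives
\[L^{(Q)}\iota^{(Q)}=\frac1{(Q!)^2}\prod_\nu\Big(\frac\Omega4-\nu^2\Big),\qquad \nu=\frac{\mu+1}2+l,\quad 0\le l<Q .\]
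Suppose $p$ or $\mu$ is odd. Then the $\nu$ form a complete system of residues in $\Z_p/Q$, so the numbers $\min(v(\nu),v(Q))$ add up to $v(Q!)$. Hence
\begin{equation}\label{eq:product}
\prod_\nu Y_\nu\ \text{ is integral, where }\ Y_\nu=\frac{\Omega/4-\nu^2}{p^{2\min(v(\nu),v(Q))}} .
\end{equation}
Every eigenvalue $k^2$ has $k\equiv\mu+1\pmod 2$, so \eqref{eq:product} holds on $W_{\ge1}$ for every $p$.

Choose $Q$ with $v(2Q)=s+1$, and work on $W_{\ge s+1}$. If $Q\nmid\nu$, then $v(2\nu)\le s$. So $Y_\nu$ is integral by the inductive hypothesis, and its eigenvalues are units. Hence it is invertible. The one remaining factor, $\Omega/(2Q)^2-(\nu/Q)^2$, must then be integral. This completes the induction. For large $s$ only the eigenvalue $0$ occurs in $W_{\ge s}$, so the first assertion is proved. So is the second, when $p$ is odd.

Let $p=2$, and work on the summand where $v(k)=s$. If $s=0$, then $\mu+1$ is odd, and we use $L\iota=(\Omega-(\mu+1)^2)/4$. If $s\ge1$, take $Q=2^s$ in \eqref{eq:product}. The factors with $v(\nu)<s-1$ are invertible as before. The factor with $Q\mid\nu$ is $\frac14(Z-4(\nu/Q)^2)$, which is $\frac14$ times an invertible operator. The factor with $v(\nu)=s-1$ is $Z-o^2$ for an odd integer $o$. Thus $(Z-o^2)/4$ is integral, and so is $(Z-1)/4$.
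\end{proof}

\subsection{Coinvariants}
The \emph{coinvariants} of $W$ are $\overline W=W/\sum_{a\ge1}L^{(a)}W$. For $0\le i\le n$, let $\Omega_i$ be the Casimir operator of $M(h)\otimes V^{\otimes i}$, acting on $M(h)\otimes R_n$. The $\Omega_i$ commute with one another, with $\mathfrak{sl}_2$, and with $\psi\otimes1$. We abbreviate the last map to $\psi$.

\begin{lemma}\label{lem:coinv}
The map $f\mapsto m_0\otimes f$ identifies $R_n$ with the coinvariants of $M(h)\otimes R_n$. Under this identification:
\begin{enumerate}[label=(\alph*)]
\item $\psi$ induces $(-1)^jL^{(j)}:R_n\to R_n$;
\item $\Omega_i$ is triangular, with diagonal entry $(h+i-2|A\cap[i]|)^2$ at $u_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $L^{(t)}(m_0\otimes f)$ is $m_t\otimes f$ plus terms involving $m_{t'}$ with $t'<t$. Hence $M(h)\otimes R_n=\bigoplus_tL^{(t)}(m_0\otimes R_n)$, which gives the first claim. In the coinvariants of a tensor product we have $Ly\otimes f=-y\otimes Lf$. So $m_j\otimes f$ has class $(-1)^jL^{(j)}f$, proving (a).

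Write $u_A=ff'$, where $f$ involves the first $i$ variables and $f'$ involves the rest. Let $\mu$ be the weight of $m_0\otimes f$. Then
\[\Omega_i(m_0\otimes f\otimes f')=(\mu+1)^2\,m_0\otimes f\otimes f'+4L(m_0\otimes\iota f)\otimes f'.\]
The class of the last term is $-4\sum u_{(A\setminus a)\cup b}$, summed over $a\in A$ and $b\notin A$ with $a\le i<b$. This proves (b).
\end{proof}

\section{Computation of the cokernels}\label{sec:compute}

\subsection{Projectors attached to walks}
Put $W_n^\pm=M(\pm j)\otimes R_n$. Write $R_n^\pm$ for its coinvariants, and $R_n^{d,\pm}$ for the lattice $R_n^d$ in $(R^\pm_n)_K$. We must understand $L^{(j)}:R_n^{d,-}\to R_n^{d,+}$.

For a walk $\gamma$ starting at $j$, let $A^+(\gamma)$ be its set of down steps and $A^-(\gamma)$ its set of up steps. By Lemma \ref{lem:coinv}, the diagonal entry of $\Omega_i$ at $u_{A^\pm(\gamma)}\in R_n^\pm$ is $h_i^2$. Among walks with given endpoints, $A^+$ preserves the order and $A^-$ reverses it.

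Let $\gamma$ be a first-passage walk of length $\tau\le n$, with class $C$. Let $E_\gamma$ be the product, over $i\le\tau$, of the spectral projectors of $\Omega_i$ for $h_i^2$. Put $E_C=\sum_{\gamma'\in C}E_{\gamma'}$. Repeated use of Lemma \ref{lem:branch} shows that
\[E_\gamma (W_\tau^\pm)_K\cong M(0)_K .\]
It also shows that every joint eigenvalue of $\Omega_0,\dots,\Omega_\tau$ whose first zero entry is the last one comes from a first-passage walk. By Lemma \ref{lem:classes}, it follows that $E_C$ is the product of the spectral projectors of $\Omega_i$ for $\{k^2:k\sim h_i\}$. So $E_C$ preserves $W_n^\pm$, by Lemma \ref{lem:linkage}. All these projectors commute with $\psi$, and they act triangularly on coinvariants.

\begin{lemma}\label{lem:pivot}
The vector $y^\pm_\gamma=E_\gamma(m_0\otimes u_{A^\pm(\gamma)})$ is a highest weight vector of $E_\gamma(W_\tau^\pm)_K$. Up to sign, $\psi(y_\gamma^-)=c(\gamma)\,y_\gamma^+$, where
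\[c(\gamma)=\prod_{\text{up steps }i}\frac{h_i}{h_{i-1}}=\frac1{j!}\prod_{i=1}^\tau h_{i-1}^{\,h_{i-1}-h_i}.\]
\end{lemma}

\begin{proof}
Define $y_i^\pm\in (W_i^\pm)_K$ in the same way from the first $i$ steps. By Lemma \ref{lem:branch}, it is a highest weight vector of a copy of $M(\pm h_i)_K$. We show that $\psi(y_i^-)=c_iL^{(h_i)}y_i^+$ for scalars $c_i$, starting from $c_0=1$. Put $h=h_{i-1}$, and write $m_t$ for $L^{(t)}y_{i-1}^+$. Thus $\psi(y^-_{i-1})=c_{i-1}m_h$.

For a down step, $y_i^-=y_{i-1}^-\otimes1$ and $y_i^+=((h-1)m_0\otimes u-m_1\otimes1)/h$. Then $L^{(h-1)}y_i^+=-m_h\otimes1$, so $c_i=-c_{i-1}$.

For an up step, $y_i^+=m_0\otimes1$ and $y_i^-=((h+1)y_{i-1}^-\otimes u+Ly_{i-1}^-\otimes1)/h$. Then
\[\psi(y_i^-)=c_{i-1}\frac{h+1}h\,(m_h\otimes u+m_{h+1}\otimes1)=c_{i-1}\frac{h+1}{h}\,L^{(h+1)}y_i^+ .\]
This proves the first formula for $c(\gamma)$. For the second, match each up step $h\to h+1$ with the next down step $h+1\to h$. The unmatched steps go down from $j,j-1,\dots,1$.
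\end{proof}

\subsection{Computing on a single class}
Fix a class $C$ of walks of length $\tau$. A function $f:C\to K$ acts on $E_C(W_\tau^\pm)_K$ as $\sum f(\gamma)E_\gamma$. In particular, $\Omega_i$ acts as the function $h_i^2$.

\begin{lemma}\label{lem:acts}
The algebra $\cA$ preserves $E_CW_\tau^\pm$.
\end{lemma}

\begin{proof}
Let $\cB$ be the $\Z_p$-algebra of functions preserving this lattice. An element of $\cB$ with unit values is invertible in $\cB$. For $i<\tau$, let $\xi(i)$ be the smallest excursion with $i$ in its interior, if there is one. Consider the unit-valued function
\[\rho_i=\epsilon_{\xi(i)}\,h_i/p^{v(h_i)} .\]
By Lemma \ref{lem:linkage}, $(\rho_i^2-1)/4\in\cB$. We prove that all $\rho_i$ and $\theta_\xi$ lie in $\cB$, working inward from the maximal excursions. If $\xi(i)$ does not exist, then $\rho_i$ is constant.

Let $\xi=[a,b]$. Then $\xi(a)$ is the parent of $\xi$, so we may assume $\rho_a\in\cB$. If $\xi(i)=\xi$, then $\epsilon_\xi(h_i-h_a)$ is unchanged by all flips. Write it as $p^{v(h_i)}k_i$, with $k_i$ a constant unit. Then
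\begin{equation}\label{eq:rho}
\rho_i=k_i+p^{v(h_a)-v(h_i)}\,\eta_\xi\,\rho_a .
\end{equation}
First choose $i$ in the interior of $\xi$ with $v(h_i)$ maximal. Then $\xi(i)=\xi$, and the exponent in \eqref{eq:rho} is $\sigma=\sigma_\xi$. Put $\zeta=k_i-p^\sigma\rho_a\in\cB$, so that $\rho_i=\zeta+2\theta_\xi\rho_a$. Using $\theta_\xi^2=p^\sigma\theta_\xi$, we get
\[\frac{\rho_i^2-1}4=\frac{\zeta^2-1}4+k_i\rho_a\theta_\xi .\]
The first term on the right lies in $\cB$; when $p=2$, this is because $\zeta\in1+2\cB$. Since $k_i\rho_a$ is invertible in $\cB$, we obtain $\theta_\xi\in\cB$.

It follows that $p^\sigma\eta_\xi=2\theta_\xi-p^\sigma\in\cB$. For every $i$ with $\xi(i)=\xi$, the exponent in \eqref{eq:rho} is at least $\sigma$, so $\rho_i\in\cB$.
\end{proof}

Let $\gamma_0$ be the walk obtained from any member of $C$ by deleting its maximal excursions, and let $\tau_0$ be its length. It has no excursions, so it forms a class by itself.

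\begin{prop}\label{prop:free}
There are isomorphisms of $\cA$-modules $E_CR_\tau^\pm\cong\cA$ under which $L^{(j)}:E_CR_\tau^-\to E_CR_\tau^+$ is multiplication by $c(\gamma_0)$, up to sign.
\end{prop}

\begin{proof}
Suppose a first-passage walk $\gamma$ has $h_{i-1}=h_{i+1}$, and let $\gamma'$ be obtained by removing steps $i$ and $i+1$. Apply $\cupm$ and $\capm$ in the tensor positions $i$ and $i+1$. As $\cupm$ is a homomorphism, we have $\Omega_l\circ\cupm=\cupm\circ\Omega_l$ for $l<i$, and $\Omega_l\circ\cupm=\cupm\circ\Omega_{l-2}$ for $l>i$. For either sign, Lemma \ref{lem:branch} therefore gives
\[\capm\circ E_\gamma\circ\cupm=\frac{h_i}{h_{i-1}}\,E_{\gamma'} .\]

We reduce every $\gamma\in C$ to $\gamma_0$ by such removals. Remove the excursions from the innermost outward, and within each one repeatedly remove the first point at greatest distance from the base height. Once its children are gone, an excursion has the same shape for all $\gamma\in C$, up to reflection and translation. So the positions of the removals do not depend on $\gamma$. Composing, we obtain homomorphisms $\cupm:W^\pm_{\tau_0}\to W^\pm_\tau$ and $\capm:W^\pm_\tau\to W^\pm_{\tau_0}$ with
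\[\capm\circ E_\gamma\circ\cupm=\kappa(\gamma)E_{\gamma_0}\qquad\text{for all }\gamma\in C.\]
Here $\kappa(\gamma)$ is the product of the ratios $h_i/h_{i-1}$ over the removals.

Let $\gamma^+\in C$ be the walk whose excursions are all upward. For this walk, each removal deletes an up step from some $h$ and a down step from $h+1$, and contributes $(h+1)/h$. Summing Lemma \ref{lem:own} over all excursions gives
\begin{equation}\label{eq:kappa}
v(\kappa(\gamma^+))=-\sum_\xi\sigma_\xi .
\end{equation}

Put $U^\pm=E_{\gamma_0}W^\pm_{\tau_0}$. By Lemma \ref{lem:acts}, we have maps of lattices
\[\cA\otimes U^\pm\xrightarrow{\ \Phi\ }E_CW_\tau^\pm\xrightarrow{\ \Psi\ }\Hom_{\Z_p}(\cA,U^\pm),\]
where $\Phi(f\otimes y)=fE_C\,\cupm(y)$ and $\Psi(y')(f')=E_{\gamma_0}\capm(f'y')$. Their composite is
\[\Psi\Phi(f\otimes y)(f')=\Big(\sum_{\gamma}\kappa(\gamma)f(\gamma)f'(\gamma)\Big)\,y .\]
In particular, $f\mapsto\sum\kappa(\gamma)f(\gamma)$ maps $\cA$ into $\Z_p$. Since the pairing defined by \eqref{eq:trace} is perfect, this functional is $f\mapsto\operatorname{tr}(f_0f)$ for some $f_0\in\cA$. By \eqref{eq:kappa}, $f_0(\gamma^+)$ is a unit. So $f_0$ is a unit of $\cA$, and $\Psi\Phi$ is an isomorphism.

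Thus $\Phi$ is a split injection. Over $K$, its source and target are both sums of $|C|$ copies of $M(0)_K$, so their weight spaces have the same finite ranks. Hence $\Phi$ is an isomorphism. It commutes with $\cA$, with $\mathfrak{sl}_2$ and with $\psi$.

Now pass to coinvariants. By Lemma \ref{lem:triangular}(b), $\overline{U^\pm}$ is free of rank one on the class of $y^\pm_{\gamma_0}$. Lemmas \ref{lem:coinv}(a) and \ref{lem:pivot} finish the proof.
\end{proof}

We now bring in the type. By Lemma \ref{lem:triangular}(a), $E_C$ preserves $R_\tau^{d,\pm}$.

\begin{prop}\label{prop:block}
The elementary divisors of $L^{(j)}:E_CR_\tau^{d,-}\to E_CR_\tau^{d,+}$ are $p^{\lambda(\gamma)-v(j!)}$, for $\gamma\in C$.
\end{prop}

\begin{proof}
Use the identifications of Proposition \ref{prop:free}. By Lemma \ref{lem:triangular}(b), the elements $b_\gamma=E_Cu_{A^+(\gamma)}$ form a basis of $E_CR^+_\tau=\cA$.

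The triangular idempotent $E_{\gamma'}$ has a single nonzero diagonal entry, at $A^+(\gamma')$. Unless $\gamma'\ge\gamma$, it therefore vanishes on the invariant subspace spanned by the $u_B$ with $B\ge A^+(\gamma)$. So $b_\gamma\in\cA_{\ge\gamma}$. The $b_{\gamma'}$ with $\gamma'\ge\gamma$ thus span a direct summand of $\cA$ which lies in $\cA_{\ge\gamma}$ and has the same rank. Hence they span $\cA_{\ge\gamma}$.

The elements $b_\gamma/d_{A^+(\gamma)}$ form a basis of $E_CR_\tau^{d,+}$, and $d_{A^+(\gamma)}$ divides $d_{A^+(\gamma')}$ when $\gamma\le\gamma'$. The same reasoning applies to the other sign, with the order reversed. We conclude that
\[E_CR_\tau^{d,+}=\sum_\gamma d_{A^+(\gamma)}^{-1}\,\cA_{\ge\gamma},\qquad E_CR_\tau^{d,-}=\sum_\gamma d_{A^-(\gamma)}^{-1}\,\cA_{\le\gamma}.\]

Put $\Delta=v(d_1\cdots d_\tau)$. Let $w_0$ be the sum of $(h_{i-1}-h_i)v(d_i)$ over the steps outside all excursions; it is constant on $C$. Then
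\[v(d_{A^\pm(\gamma)})=\tfrac12\big(\Delta\pm(w_0+w(\gamma))\big).\]
After adjoining $\sqrt p$, the target is therefore $p^{-(\Delta+w_0)/2}\,T$ and the source is $p^{-(\Delta-w_0)/2}\,S$. By Propositions \ref{prop:model} and \ref{prop:free}, the elementary divisors have exponents
\[v(c(\gamma_0))+w_0+\lambda^{\mathrm{exc}}(\gamma).\]
By Lemma \ref{lem:pivot}, $v(c(\gamma_0))+w_0$ is the total cost of the steps outside all excursions, minus $v(j!)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:coker}]
A finitely generated abelian group is determined by its tensor products with all the $\Z_p$. By \eqref{eq:pairfree}, it therefore suffices to prove the following for each $p$ and each chain $d_1\mid\cdots\mid d_n$.

\smallskip
\emph{The cokernel of $L^{(j)}:R_n^{d,-}\to R_n^{d,+}$ is a direct sum of cyclic modules, one for each $A\subset[n]$, in polynomial degree $|A|$. Consider the $n$-step walk from $j$ whose set of down steps is $A$. If it never reaches $0$, the summand is $\Z_p$. If it begins with the first-passage walk $\gamma$, then $\lambda(\gamma)\ge v(j!)$ and the summand is $\Z_p/p^{\lambda(\gamma)-v(j!)}$.}
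\smallskip

The idempotents $E_C$, for all classes of length at most $n$, are mutually orthogonal. Put $E_\infty=1-\sum_CE_C$. These operators preserve degrees and commute with $L^{(j)}$. They preserve $R_n^{d,\pm}$ by Lemma \ref{lem:triangular}(a). So we may treat their images separately.

By Lemma \ref{lem:triangular}(b), $E_\infty R_n^{d,\pm}$ has a basis indexed by the $n$-step walks from $j$ which stay positive. In degree $l$ of the target, these walks end at $j+n-2l$. In degree $l-j$ of the source, they end at $-(j+n-2l)$. So one of these two modules is zero. The cokernel on this summand is therefore free, with one generator for each positive walk, as required.

Now let $C$ have length $\tau$. The module $E_C(W^\pm_\tau)_K$ is a sum of copies of $M(0)_K$. Hence each $f\in E_C(R^\pm_\tau)_K$ has a unique lift $\tilde f\in E_C(W^\pm_\tau)_K$ of weight $-1$, and $\psi$ carries lifts to lifts. Define
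\[\Theta:E_C(R_\tau^\pm)_K\otimes R_{n-\tau}\to E_C(R_n^\pm)_K\]
by sending $f\otimes f'$ to the class of $\tilde f\otimes f'$. By Lemma \ref{lem:coinv}(a), $L^{(j)}\circ\Theta=\Theta\circ(L^{(j)}\otimes1)$.

For $\gamma\in C$, the lift of $E_Cu_{A^\pm(\gamma)}$ is $E_C(m_0\otimes u_{A^\pm(\gamma)})$. So for $B\subset\{\tau+1,\dots,n\}$,
\[\Theta\Big(\frac{E_Cu_{A^\pm(\gamma)}}{d_{A^\pm(\gamma)}}\otimes\frac{u_B}{d_B}\Big)=\frac{E_Cu_{A^\pm(\gamma)\cup B}}{d_{A^\pm(\gamma)\cup B}} .\]
By Lemma \ref{lem:triangular}(b), the elements on the right form a basis of $E_CR_n^{d,\pm}$. Thus, on this summand, $L^{(j)}$ is a direct sum of copies of the map in Proposition \ref{prop:block}, one for each $B$. This gives the stated cyclic modules. Their exponents are nonnegative because $L^{(j)}$ preserves $R_n^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Heisenberg}]
The circle bundle over the $2g$-torus with Euler class $\omega$ is a classifying space for $N_\omega$. Its Gysin sequence gives
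\[0\to\coker(L:\Lambda^{m-2}\to\Lambda^m)\to H^m(N_\omega;\Z)\to\ker(L:\Lambda^{m-1}\to\Lambda^{m+1})\to0 .\]
The kernel is free, so the sequence splits. It has rank $b$ by the rational hard Lefschetz theorem. The cokernel is given by Theorem \ref{thm:coker} with $j=1$.
\end{proof}

\begin{remark}\label{rmk:example}
Here is a small case in which the truncation in Definition \ref{def:cost}(b) matters. Take $g=4$ and $j=2$, and consider the summand $z=1$ of $\Lambda^2\to\Lambda^6$. Put $t=d_2/d_1$. Two monomials have the walk $2,1,0$. The other two walks are $2,3,2,1,0$ and $2,1,2,1,0$, and each begins with a $2$-excursion. The theorem gives cyclic groups of orders
\[d_1d_2,\qquad d_1d_2,\qquad \frac{3t\,d_3d_4}{\gcd(2,t)},\qquad\frac{\gcd(2,t)\,d_3d_4}{t}.\]
This can be checked by hand. With $D=d_1d_2d_3d_4$, the matrix has entries $D/(d_ad_b)$ for $a\ne b$ and zeros on the diagonal. The greatest common divisors of its minors of sizes $1,2,3,4$ are $d_1d_2$, $(d_1d_2)^2$, $d_1^2D\gcd(2,t)$ and $3D^2$.
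\end{remark}

\end{document}
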